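\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vp}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Poles of Arbitrary Order for the Third-Order Flow Equation of the Kaup-Newell System with Nonzero Boundary Conditions: Classification and Soliton Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all reflectionless solutions of the third-order flow equation of the Kaup-Newell system (TOFKN) with nonzero boundary conditions (NZBCs), together with their behavior at large times. The poles may have any orders, and they may lie on the continuous spectrum or at its branch points. One determinant formula, free of unknown phase integrals, gives all these solutions. They are smooth and obey a sharp amplitude bound. The main result is their resolution into elementary waves, uniformly in $x$ and in every Sobolev space, with explicit positions, phases and error rates. An isolated pole of order $m$ produces $m$ breathers, or $m$ alternately bright and dark solitons, at distances of order $\log|t|$. An embedded pole must have even order $2k$, and it produces exactly $k$ algebraic breathers at distances of order $|t|^{1/2}$. A branch-point pole of order $m$ produces $\lceil m/2\rceil$ algebraic solitons at distances of order $|t|^{1/3}$, located by the real zeros of a Yablonskii-Vorob'ev polynomial. We also find the integer in the theta condition. The results hold for the derivative nonlinear Schr\"odinger equation as well.

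\medskip\noindent\emph{Key words: Kaup-Newell system; Nonzero boundary conditions; Poles of arbitrary order; Embedded and branch-point poles; Soliton resolution}
\end{abstract}

\section{Introduction}

A multisoliton of an integrable equation with simple poles and distinct velocities separates into single solitons at large times. Multiple poles are harder to analyze, because all the waves belonging to one pole have the same velocity. For the focusing nonlinear Schr\"odinger equation on the zero background, Schiebold proved that such waves follow logarithmic curves \cite{Sch}, and Zhang and Ling treated the Hirota equation \cite{ZL}. Less is known about poles on the continuous spectrum. For the massive Thirring model on the zero background, Zhao, He, Feng and Pelinovsky recently related an embedded eigenvalue of multiplicity $N$ to $N$ algebraic solitons separating like $|t|^{1/2}$. Their result assumes that a certain polynomial has exactly $N$ real zeros \cite{ZHFP}.

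The Kaup-Newell (KN) system \cite{KN} on a nonzero background has a richer discrete spectrum, since it supports bright solitons, dark solitons, breathers and algebraic waves at once. Its second-order flow is the derivative nonlinear Schr\"odinger (DNLS) equation. For that equation, Guo, Ling and Liu constructed high-order solutions, including rational ones, by generalized Darboux transformations \cite{GLL}, and Zhang and Yan solved the Riemann-Hilbert (RH) problem with double poles \cite{ZY}. Low-order positons were decomposed in \cite{Pos}, and long-time asymptotics with NZBCs for generic data were studied in \cite{LT}.

Our subject is the next flow, the TOFKN \cite{Imai},
\begin{equation}\label{eq}
q_t+q_{xxx}-3\ii(|q|^2q_x)_x-\tfrac32(|q|^4q)_x=0 .
\end{equation}
It has the Lax pair $\Psi_x=X\Psi$, $\Psi_t=T\Psi$, where
\begin{equation}\label{lax}
\begin{split}
X&=\ii\lambda^2\sigma_3+\lambda Q,\qquad Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\\
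T&=\big(4\lambda^4-2\lambda^2|q|^2+\tfrac32|q|^4\big)X+\ii(3\lambda|q|^2-2\lambda^3)\sigma_3Q_x-\lambda^2(q_xq^*-qq_x^*)\sigma_3-\lambda Q_{xx}.
\end{split}
\end{equation}
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. We write $*$ for complex conjugation, $\dagger$ for Hermitian conjugation, and $f^\#(\lambda)=f(\lambda^*)^*$. By scaling and phase invariance, the background may be taken equal to $1$.

Darboux solutions of Eq.~\eqref{eq} were given by Lin et al.\ \cite{Lin}, and Zhu and Chen treated multiple zeros on the zero background \cite{ZC}. The closest work is that of Pu and Chen \cite{PC}, who solved the RH problem with double or triple poles off the continuous spectrum. Their triple-pole formula still contains an integral of the unknown $|q|^2$, and their theta condition contains an undetermined integer. They computed asymptotic states for two particular solutions on the zero background.

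We call a smooth solution \emph{reflectionless} if its Lax pair has a solution $R\Psi_0$, where $\Psi_0$ is the fundamental matrix of the background and $R\not\equiv0$ is a matrix polynomial in $\lambda$. This class contains the NZBC solutions of \cite{PC}. We classify it, and we prove that every member satisfying the NZBCs resolves into elementary waves (Theorem \ref{main}). In the usual variable $z$, with $\lambda=(z-z^{-1})/2$, the outcome is as follows.
\begin{center}\small
\begin{tabular}{clcll}\toprule
Type&Position of the pole&Order&Asymptotic waves&Separation\\\midrule
I&off the axes, $|z|\neq1$&$m$&$m$ breathers&$\log|t|$\\
II&off the axes, $|z|=1$&$m$&$m$ solitons, bright and dark in turn&$\log|t|$\\
III&$z\in\ii\mathbb R$, $z\ne0,\pm\ii$&$2k$&$k$ algebraic breathers&$|t|^{1/2}$\\
IV&$z=\pm\ii$&$m$&$\lceil m/2\rceil$ algebraic solitons&$|t|^{1/3}$\\\bottomrule
\end{tabular}
\end{center}
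All four types may occur together, and different poles may have equal velocities. We know of no earlier resolution theorem of this scope for a KN flow with NZBCs.

The construction uses known tools: the realization formula for rational unitary matrices \cite{BGR}, its use in Darboux transformations \cite{Sak}, and an entire background matrix as in \cite{BM}. Linear flows on Grassmannians and their Schur-function coordinates are classical \cite{SW}. Uniform smoothness of multisolitons at multiple eigenvalues was used by Koch and Tataru \cite{KT}, and Yang and Yang located rogue waves by zeros of Yablonskii-Vorob'ev polynomials \cite{YY}. Our proof rests on the fact that $q$ is a Lipschitz function on a compact set on which each pole moves independently of the others.

Section \ref{S2} constructs and classifies the solutions. Section \ref{S3} proves the resolution theorem and the exact theta condition. Section \ref{S4} discusses the scope of the results.

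\section{The Construction and Solution of the RH Problem with NZBCs}\label{S2}

\subsection{Background Solution and Uniformization}

For $q\equiv1$ the Lax matrices are $X_0=\ii\lambda^2\sigma_3+\ii\lambda\sigma_2$ and $T_0=wX_0$, with $w=4\lambda^4-2\lambda^2+\frac32$. The matrix $\Psi_0=\ee^{(x+wt)X_0}$ is entire in $\lambda$ and has the two symmetries
\begin{equation}\label{sym}
\Psi_0(\lambda)\Psi_0(\lambda^*)^\dagger=I,\qquad \sigma_1\Psi_0(-\lambda^*)^*\sigma_1=\Psi_0(\lambda).
\end{equation}
Put $\lambda=\ii\cos\vp$, that is, $z=\ii\ee^{\ii\vp}$. The strip $\mathbb S=\{|\re\vp|<\pi/2\}$ covers the upper half-plane $\mathbb C_+$ twice, with a branch point at $\vp=0$. With $c=\cos2\vp$ and $E(\vp)=(\ee^{\ii\vp/2},\ee^{-\ii\vp/2})^{\rm T}$, we have
\[
w=c^2+3c+\tfrac72,\qquad X_0E(\vp)=\tfrac12\sin2\vp\,E(\vp).
\]
For a scalar meromorphic function $h$ on $\mathbb S$, set
\[
\mathcal Eh=\frac{h(\vp)E(\vp)-h(-\vp)E(-\vp)}{\sin\vp}.
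\]
This vector is even in $\vp$, so it is a function of $\lambda$. The inverse map is $h=\det(\mathcal Eh,E(-\vp))/2\ii$. Both maps preserve holomorphy, also at the branch point, and therefore they identify principal parts. Under $\mathcal E$, multiplication by $\Psi_0$ becomes multiplication by $\ee^{(x+wt)\sin(2\vp)/2}$. The involution
\begin{equation}\label{inv}
\eta(\lambda)\mapsto\sigma_1\eta(-\lambda^*)^*
\end{equation}
becomes $h\mapsto h^\#$.

\subsection{Discrete Spectrum with Poles of Arbitrary Order}

\emph{Discrete data} consist of distinct points $\vp_1,\dots,\vp_N$, orders $m_j\ge1$, and functions $\chi_j$ holomorphic near $\vp_j$. Each point has one of four types.
\begin{itemize}
\item Type I: $0<\re\vp_j<\pi/2$ and $\im\vp_j\ne0$. The mirror triple $(\vp_j^*,m_j,\chi_j^\#)$ also belongs to the list.
\item Type II: $0<\vp_j<\pi/2$, and $\ee^{\chi_j}$ is real on the real axis.
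\item Type III: $\vp_j\in\ii(0,\infty)$, and $\chi_j$ is imaginary on the imaginary axis.
\item Type IV: $\vp_j=0$, and $\chi_j$ is odd and real on the real axis.
\end{itemize}
The Taylor coefficients of $\chi_j$ play the role of norming constants. Put $\lambda_j=\ii\cos\vp_j$, $n=\sum m_j$, and
\begin{equation}\label{phi}
\Theta_j=(x+wt)\sin2\vp+\chi_j(\vp),\qquad
\phi_j=\frac{\ee^{\Theta_j/2}E(\vp)-\ee^{-\Theta_j/2}E(-\vp)}{\sin\vp}.
\end{equation}
The vector $\phi_j$ is holomorphic in $\lambda$ and nonzero at $\lambda_j$. Let $\Phi$ be the $2\times n$ matrix with columns $\partial_\lambda^l\phi_j(\lambda_j)/l!$, $0\le l<m_j$. Let $\Lambda$ be the direct sum of the upper Jordan blocks of sizes $m_j$ with eigenvalues $\lambda_j$.

We also need a description that is closed under limits. For a vector function $\eta$ with finitely many poles in $\mathbb C_+$, let $[\eta]$ be the sum of its principal parts there. A \emph{pole space} is a finite-dimensional space $W$ of such sums that is invariant under $\eta\mapsto[\lambda\eta]$. It is \emph{symmetric} if it is also invariant under \eqref{inv}.

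A pole space is the direct sum of its components $W_j$ at the individual poles, and it is invariant under $\eta\mapsto[f\eta]$ for holomorphic scalars $f$. Any basis of it forms the columns of a matrix $\Phi(\lambda-\Lambda)^{-1}$, where $\Phi$ is constant and $\Lambda$ is the matrix of $\eta\mapsto[\lambda\eta]$. The flow
\[
W(x,t)=[\Psi_0(x,t)W]
\]
preserves symmetric pole spaces. The matrices $\Phi,\Lambda$ built from \eqref{phi} describe one of its orbits, for which $W_j(x,t)$ is spanned by $[(\lambda-\lambda_j)^{-l}\phi_j]$, $1\le l\le m_j$.

\subsection{The Matrix RH Problem}

Without reflection, the RH problem asks for a rational matrix $G(\lambda)$ with the following properties.
\begin{itemize}
\item Analyticity: $G$ is holomorphic in $\mathbb C_+\cup\mathbb R$, and $G(\infty)=I$.
\item Unitarity: $G(\lambda)G(\lambda^*)^\dagger=I$.
\item Pole condition: $G\eta$ is holomorphic in $\mathbb C_+$ if and only if $[\eta]\in W$.
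\end{itemize}
Its solution is classical \cite{BGR}, and we include the short proof.

\begin{prop}\label{rh}
For every pole space, the equation $\Gamma\Lambda-\Lambda^\dagger\Gamma=\ii\Phi^\dagger\Phi$ has a unique solution, and this solution is positive definite. The RH problem has the unique solution
\begin{equation}\label{G}
G=I-\ii\Phi\Gamma^{-1}(\lambda-\Lambda^\dagger)^{-1}\Phi^\dagger,\qquad \det G=\frac{\det(\lambda-\Lambda)}{\det(\lambda-\Lambda^\dagger)}.
\end{equation}
\end{prop}

\begin{proof}
The spectrum of $\Lambda$ lies in $\mathbb C_+$, so $\Gamma=\int_0^\infty\ee^{-\ii s\Lambda^\dagger}\Phi^\dagger\Phi\ee^{\ii s\Lambda}ds$. This matrix is positive definite because the columns of $\Phi(\lambda-\Lambda)^{-1}$ are independent. The identity $\ii\Phi^\dagger\Phi=(\lambda-\Lambda^\dagger)\Gamma-\Gamma(\lambda-\Lambda)$ gives the determinant, and also
\[
G\,\Phi(\lambda-\Lambda)^{-1}=\Phi\Gamma^{-1}(\lambda-\Lambda^\dagger)^{-1}\Gamma .
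\]
Hence $G\eta$ is holomorphic when $[\eta]\in W$. The same formula shows that $G(\lambda^*)^\dagger=I+\ii\Phi(\lambda-\Lambda)^{-1}\Gamma^{-1}\Phi^\dagger$ is the inverse of $G$. It follows that $[G^{-1}\eta]\in W$ for holomorphic $\eta$.

If $\widetilde G$ is another solution, then $\widetilde GG^{-1}$ and its inverse are holomorphic in $\mathbb C_+\cup\mathbb R$. By unitarity they are entire, and Liouville's theorem gives $\widetilde G=G$.
\end{proof}

For discrete data, the entries of $\Gamma$ are the Taylor coefficients of $\ii\phi_j(\zeta)^\dagger\phi_k(\lambda)/(\lambda-\zeta^*)$ in $(\zeta^*,\lambda)$ at $(\lambda_j^*,\lambda_k)$.

Let $W$ be symmetric and of dimension $n$. By uniqueness, $G$ has both symmetries \eqref{sym}. Thus $G(0)$ is a unitary matrix of the form $\left(\begin{smallmatrix}a&b\\b^*&a^*\end{smallmatrix}\right)$ with determinant $(-1)^n$. It is therefore diagonal for even $n$ and off-diagonal for odd $n$. We renormalize $G$ at the origin:
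\[
D_W=\sigma_2^nG(0)^{-1}G=\operatorname{diag}(g,g^*)\,G,\qquad |g|=1 .
\]

\subsection{Reconstruction Formula of the Potential}

Let $\Phi_1,\Phi_2$ be the rows of $\Phi$, and define
\begin{equation}\label{F}
F(W)=g^2\,\frac{\det(\Gamma-2\Phi_2^\dagger\Phi_1)}{\det\Gamma},\qquad
g=\big(\sigma_2^n(I-\ii\Phi\Lambda^{-1}\Gamma^{-1}\Phi^\dagger)\big)_{11}.
\end{equation}

\begin{thm}\label{sol}
For every symmetric pole space, $q=F(W(x,t))$ is a smooth solution of Eq.~\eqref{eq} on $\mathbb R^2$. With $D=D_{W(x,t)}$, the matrix $D\Psi_0$ solves its Lax pair, and
\begin{equation}\label{der}
q=1+\partial_x\big(D_\lambda(0)\sigma_2^n\big)_{12},\qquad |q|^2-1=2\partial_x\arg g .
\end{equation}
For discrete data, $|q|\le1+2\sum m_j\im\lambda_j$. Equality holds at $x=t=0$ when all $\chi_j$ vanish.
\end{thm}

\begin{proof}
Smoothness follows from $\Gamma>0$. Put $\Psi=D\Psi_0$. For every $(x,t)$, the vector $\Psi\eta$ is holomorphic in $\mathbb C_+$ exactly when $[\eta]\in W$. As in the uniqueness proof above, $\Psi(x,t)\Psi(0,0)^{-1}$ and its inverse are entire. Hence
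\[
X=D_xD^{-1}+DX_0D^{-1},\qquad T=D_tD^{-1}+DT_0D^{-1}
\]
are polynomials in $\lambda$. They are traceless by \eqref{G}, and they vanish at $\lambda=0$ because $D(0)=\sigma_2^n$. By \eqref{sym} their coefficients are anti-Hermitian, the even ones being diagonal and the odd ones off-diagonal.

Expansion at infinity gives $X=\ii\lambda^2\sigma_3+\lambda Q$ with $q=g^2(1-2\Phi_1\Gamma^{-1}\Phi_2^\dagger)$, which is \eqref{F}. Expansion of $X$ at zero gives the first formula in \eqref{der}. The second follows from $\lambda^4+\lambda^2|q|^2=\det X=\lambda^4+\lambda^2(1-2\ii g_x/g)+O(\lambda)$.

Write $T_{11}=4\ii\lambda^6+a_4\lambda^4+a_2\lambda^2$ and $T_{12}=b_5\lambda^5+b_3\lambda^3+b_1\lambda$. The $(1,2)$ entry of $X_t-T_x+[X,T]=0$ yields
\[
b_5=4q,\qquad b_3=-2\ii q_x-\ii qa_4,\qquad b_1=-\tfrac{\ii}2b_{3,x}-\ii qa_2,\qquad q_t=b_{1,x}.
\]
Moreover $\det T=\det T_0+O(\lambda^6)=16\lambda^{12}+O(\lambda^6)$. This gives $8\ii a_4=|b_5|^2$ and $8\ii a_2=2\re(b_5b_3^*)-a_4^2$. Solving in turn, we find
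\[
a_4=-2\ii|q|^2,\qquad a_2=\tfrac32\ii|q|^4+qq_x^*-q_xq^*,\qquad b_1=-q_{xx}+3\ii|q|^2q_x+\tfrac32|q|^4q .
\]
So $T$ is the matrix in \eqref{lax}, and $q$ solves Eq.~\eqref{eq}.

Finally, $\Phi\Gamma^{-1}\Phi^\dagger$ is positive semidefinite with trace $2\sum m_j\im\lambda_j$. Its off-diagonal entry is bounded by half the trace. If all $\chi_j=0$ and $x=t=0$, then $\Phi_2=-\Phi_1$, and that entry equals minus half the trace.
\end{proof}

We list the four \emph{elementary waves}, with their values of
\[
\nu=\tfrac12\int_{\mathbb R}(|q|^2-1)\,dx=\arg g\big|_{x=-\infty}^{x=+\infty}.
\]
Below, $r=\sinh\frac{\Theta-\ii\vp}2\big/\sinh\frac{\Theta+\ii\vp}2$ is the ratio of the components of $\phi$, a prime means $\partial_\vp$, and everything is evaluated at the pole. For $n=1$, Eq.~\eqref{F} gives $g=\ii r$ and $q=2r\cos\vp-r^2$. For $n=2$, the symmetries show that the first row of $\prod_j(1-\lambda/\lambda_j^*)^{m_j}D$ has the form $(1+A\lambda^2,B\lambda)$. The pole condition determines $A$ and $B$, and then $q=1+B_x$.

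$\bullet$ A mirror pair of type I and order one gives the breather
\[
q=1+\frac{\lambda^2-\lambda^{*2}}{|\lambda|^2}\,\partial_x\frac{r^*}{\lambda+\lambda^*|r|^2},\qquad g=\frac{\lambda^*+\lambda|r|^2}{\lambda+\lambda^*|r|^2}.
\]
The numerator of $g$ has a real part of fixed sign, and $r$ runs from $\ee^{\ii\vp}$ to $\ee^{-\ii\vp}$. Hence $\nu=2\pi-4\re\vp$.

$\bullet$ Type II and order one gives $q=1+2\sin^2\vp/(\cosh(\Theta+\ii\vp)-1)$. For $\ee^\Theta>0$ this is a bright soliton with $\nu=2\pi-2\vp$. For $\ee^\Theta<0$ it is a dark soliton with $\nu=-2\vp$.

$\bullet$ Type III and order two gives the algebraic breather
\[
q=1+\partial_x\frac{2}{\lambda r(\ii\upsilon-1)},\qquad g=\frac{1+\ii\upsilon}{1-\ii\upsilon},\qquad
\upsilon=\frac{\Theta'\cos\vp-\cot\vp\sinh\Theta}{\cos\vp-\cosh\Theta}.
\]
Here $\upsilon$ is real and runs from $-\infty$ to $+\infty$, so $\nu=2\pi$.

$\bullet$ Type IV and order one gives the algebraic soliton $q=1+4/(\Theta'+\ii)^2$, with $\nu=2\pi$.

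\subsection{Stationary Poles and Classification of Reflectionless Potentials}

Let $\psi_1,\dots,\psi_d\in\mathbb S$ be a list, with repetitions allowed, that is invariant under complex conjugation. Consider the functions $h$ whose poles, counted with multiplicity, are contained in this list. Their principal parts form a symmetric pole space $W^0$ of dimension $d$. It is fixed by the flow, and we call it \emph{stationary}. Put
\[
\mathcal T_\psi(\vp)=\frac{\sin(\psi-\vp)}{\sin(\psi+\vp)},\qquad\text{so that}\quad \mathcal T_{-\psi}=\mathcal T_\psi^{-1},\quad \mathcal T_0=-1 .
\]

\begin{prop}\label{stat}
We have $F(W^0)=1$ and $D_{W^0}\mathcal Eh=\mathcal E(fh)$, where $f$ is holomorphic in $\mathbb S$, has exactly the zeros $\psi_l$, and satisfies
\begin{equation}\label{ratio}
f(\vp)/f(-\vp)=\prod_l\mathcal T_{\psi_l}(\vp).
\end{equation}
If a symmetric pole space $W$ contains $W^0$, then $W'=[D_{W^0}W]$ is a symmetric pole space of dimension $n-d$. It satisfies $D_W=D_{W'}D_{W^0}$ and generates the same solution as $W$.
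\end{prop}

\begin{proof}
The matrix $D=D_{W^0}$ is independent of $x$. By \eqref{der} the corresponding solution is $1$, so $D$ commutes with $X_0$. Thus $DE=fE$, with $f=D_{11}+D_{12}\ee^{-\ii\vp}=D_{22}+D_{21}\ee^{\ii\vp}$. The pole condition identifies the zeros of $f$.

On $\partial\mathbb S$ the variable $\lambda$ is real and $D$ is unitary, so $|f|=1$. At the two ends of the strip, $f$ tends to $g$ or $g^*$. The product in \eqref{ratio} also has modulus one on $\partial\mathbb S$ and at the ends, because the list is invariant under conjugation. The two sides of \eqref{ratio} have the same zeros and poles, so their quotient is constant by the maximum principle. At $\vp=0$ both equal $(-1)^{\#\{l:\psi_l=0\}}$.

The map $\eta\mapsto[D\eta]$ commutes with \eqref{inv} and with multiplication by $\lambda$, and its kernel is $W^0$. So $W'$ is as stated, and $D_{W'}D\eta$ is holomorphic exactly when $[\eta]\in W$. Uniqueness and the value at $\lambda=0$ give $D_W=D_{W'}D$. Since $D$ commutes with $\Psi_0$, this holds along the flow. The two Lax solutions then differ by a right factor independent of $x$ and $t$.
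\end{proof}

\begin{thm}\label{class}
Up to a constant factor of modulus one, the reflectionless solutions of Eq.~\eqref{eq} are exactly the functions \eqref{F} built from discrete data, the empty list being allowed.
\end{thm}

\begin{proof}
These functions are reflectionless, as one sees by clearing the denominator of $D$. Conversely, suppose that $R\Psi_0$ solves the Lax pair. The equations $R_x=XR-RX_0$ and $R_t=TR-RT_0$ are invariant under the commuting involutions $R\mapsto\sigma_3R(-\lambda)\sigma_3$ and $R\mapsto\sigma_2R^\#\sigma_2$. We may therefore assume that the first maps $R$ to $\pm R$ and the second fixes it. Thus $R=\left(\begin{smallmatrix}A&B\\-B^\#&A^\#\end{smallmatrix}\right)$.

The even polynomial $\det R=AA^\#+BB^\#$ is nonzero and independent of $(x,t)$. At a real zero $\lambda_0$ of it, $R$ vanishes for all $(x,t)$, and we divide $R$ by $\lambda$ or by $\lambda^2-\lambda_0^2$. After finitely many divisions and a rescaling, $\det R=PP^\#$, where $P(0)=1$ and all zeros of $P$ lie in $\mathbb C_+$.

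The set $W(x,t)=\{[\eta]:R\eta\text{ is holomorphic in }\mathbb C_+\}$ is a symmetric pole space. It moves by the flow, because $R\Psi_0$ equals $R|_{x=t=0}$ multiplied on the left by an entire invertible matrix. By Proposition \ref{rh}, $R/P^\#=UD_{W(x,t)}$, where $U$ is unitary and independent of $\lambda$. The leading coefficient of $R$ commutes with $\sigma_3$, so $U$ is diagonal. Also $R|_{\lambda=0}$ is constant, so $U$ is constant. Hence $q$ is a constant unimodular multiple of $F(W(x,t))$.

By Proposition \ref{stat} we may assume that $W$ contains no nonzero stationary space. Then no element of $W_j$ with a simple pole has an eigenvector of $X_0(\lambda_j)$ as its residue. In particular these elements form a line, so multiplication by $\lambda$ has a single Jordan block on $W_j$. Therefore $W_j$ is spanned by $[(\lambda-\lambda_j)^{-l}\mathcal Eh]$, $1\le l\le m_j$, where $h$ is holomorphic and nonzero at $\pm\vp_j$. Put $\ee^{\chi_j}=h(\vp)/h(-\vp)$. Only finitely many Taylor coefficients of $\chi_j$ matter, and the symmetry of $W$ gives the conditions of types I--IV on them.
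\end{proof}

\begin{rem}
Let $M(z)$ be the reflectionless RH matrix of \cite{PC} with $q_-=1$, and let $Y_-=I+\ii z^{-1}\sigma_1$. The matrix $MY_-^{-1}$ is invariant under $z\mapsto-1/z$, so it is rational in $\lambda$, and $MY_-^{-1}\Psi_0$ solves the Lax pair. Theorem \ref{class} therefore covers the NZBC solutions of \cite{PC}. Their eigenvalues $z_n$ and $\omega_m$ are the points $\ii\ee^{-\ii\vp_j}$ of types I and II. By \eqref{der}, the factor $\ee^{\ii\nu_-}$ left implicit in their triple-pole formula is $g(x,t)/g(-\infty,t)$.
\end{rem}

\section{Asymptotic States with NZBCs and Poles of Arbitrary Order}\label{S3}

From now on the discrete data are fixed. Constants may depend on these data, but not on $x$ or $t$.

\subsection{Lipschitz Dependence on the Pole Space}

Let $\mathcal V_j$ be the $2m_j$-dimensional space of principal parts of order at most $m_j$ at $\lambda_j$. Let $\mathcal M$ be the set of symmetric pole spaces $\bigoplus W_j$ with $W_j\subset\mathcal V_j$ and $\dim W_j=m_j$. It is closed in a product of Grassmannians, hence compact. The distance between two subspaces will be the sine of the angle between their Pl\"ucker vectors.

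\begin{prop}\label{lip}
For every $r\ge0$ there is a Lipschitz function $F_r$ on $\mathcal M$ such that $\partial_x^r(F(W(x,t))-1)=F_r(W(x,t))$. It vanishes on stationary spaces.
\end{prop}

\begin{proof}
For subspaces near $\mathcal M$, choose a basis and let $\Phi$ be its matrix of residues. Let $\Lambda$ be the matrix of $\eta\mapsto[\lambda\eta]$ followed by orthogonal projection onto the subspace. The conditions $\operatorname{spec}\Lambda\subset\mathbb C_+$ and $\Gamma>0$ are open, and \eqref{F} does not depend on the basis. So $F$ extends smoothly to a neighborhood of $\mathcal M$.

The $x$-flow is induced by a linear group on each $\mathcal V_j$, so it has a smooth generator $\mathcal X$. The function $F_r=\mathcal X^r(F-1)$ is smooth near the compact set $\mathcal M$, and hence Lipschitz on it. The last assertion follows from Proposition \ref{stat}.
\end{proof}

We can thus study each component $W_j(x,t)$ separately. Mirror components are determined by symmetry, so we consider only $\im\vp_j\ge0$.

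\subsection{Velocities and Nondegeneracy}

Put $c_j=\cos2\vp_j$, $\mu_j=\re\sin2\vp_j$ and $V(c)=3/c-3c^2-6c-\frac32$. For types I and II we have $\mu_j>0$. The velocities are
\[
v_j=-\mu_j^{-1}\re\big(w\sin2\vp\big)\big|_{\vp=\vp_j}\quad\text{(types I, II)},\qquad v_j=V(c_j)\quad\text{(types III, IV)}.
\]
With $\xi=x-v_jt$ and $\Omega_j=(w+v_j)\sin2\vp$, we have
\begin{equation}\label{Om}
\begin{gathered}
\Theta_j=\xi\sin2\vp+t\Omega_j+\chi_j,\\
\Omega_j'=2c\,(v_j-V(c)),\qquad \frac{dV}{dc}=-\frac{3(2c^3+2c^2+1)}{c^2}.
\end{gathered}
\end{equation}
Type II velocities lie in $(-\frac{15}2,-\frac32)$, the type IV velocity is $-\frac{15}2$, and type III velocities are less than $-\frac{15}2$. In each range the velocity is strictly monotone in $c_j$. So two poles can share a velocity only if one of them has type I.

\begin{prop}\label{nd}
For types I and II, $\gamma_j:=-\Omega_j'(\vp_j)\sin2\vp_j$ is nonzero. For type II it equals $2(2c_j+3)\sin^32\vp_j>0$. For type III, $\Omega_j'(\vp_j)=0$ and
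\[
\gamma_j:=\tfrac{\ii}2\Omega_j''(\vp_j)=6c_j^{-1}(c_j^2-1)^{1/2}(2c_j^3+2c_j^2+1)>0 .
\]
For type IV, $\Omega_j=-20\vp^3+O(\vp^5)$.
\end{prop}

\begin{proof}
Types II--IV follow by differentiation. For type I, suppose that $\Omega_j'(\vp_j)=0$. Passing to the mirror point if necessary, we may assume $\im c_j>0$. By \eqref{Om}, $V(c_j)=v_j$ is real.

The set $\{\im c>0,\ \im V=0\}$ is the arc $|c|^{-2}=-2(\re c+1)$. It is a graph over $c_0<\re c<-1$, where $c_0<-1$ is the only real zero of $2c^3+2c^2+1$. The other two zeros have positive real part, since the three add up to $-1$. Hence $dV$ is real and nonzero along the arc.

On the arc put $\Xi=(w+V)\sin2\vp$, where $\re\sin2\vp>0$. By \eqref{Om}, $d\Xi=\sin2\vp\,dV$, so $\re\Xi$ is strictly monotone. It tends to zero at the endpoint $c_0$, where $\sin2\vp$ is imaginary. So $\re\Xi\neq0$ on the arc, which contradicts $\re\Omega_j(\vp_j)=0$.
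\end{proof}

\subsection{Pl\"ucker Coordinates and the Boundary Conditions}

Fix $j$ and write $m=m_j$. First let the type be I, II or III, and put $\epsilon=\vp-\vp_j$. Through $\mathcal E$, an element of $\mathcal V_j$ is the principal part of a pair $(h(\vp_j+\epsilon),h(-\vp_j-\epsilon))$. Let $\langle a,b\rangle$ be the space of pairs with pole orders at most $a$ and $b$. We take $u_l=(\epsilon^{l-m},0)$ and $\tilde u_l=(0,\epsilon^{l-m})$, $0\le l<m$, as an orthonormal basis. Write
\[
\Theta_j=\sum_{l\ge0}\theta_l\epsilon^l,\qquad \exp\sum_{l\ge1}\theta_l\epsilon^l=\sum_{l\ge0}p_l\epsilon^l,\qquad p_l=0\quad(l<0).
\]
Each $\theta_l$ is affine in $(x,t)$. We give it weight $l$, so that $p_l$ is homogeneous of weight $l$.

The space $W_j(x,t)$ is spanned by the vectors $\tilde u_r+\ee^{\theta_0}\sum_lp_{l-r}u_l$, $0\le r<m$. Its Pl\"ucker vector is
\begin{equation}\label{pl}
\mathbf w=\sum_{a=0}^m\ee^{a\theta_0}(\tau_a\mathbf e_a+\mathbf r_a),\qquad \tau_a=\det(p_{m-a+l-r})_{l,r=0}^{a-1}.
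\end{equation}
Here $\mathbf e_a=u_{m-a}\wedge\dots\wedge u_{m-1}\wedge\tilde u_a\wedge\dots\wedge\tilde u_{m-1}$ represents $\langle a,m-a\rangle$. The corner minor $\tau_a$ has weight $a(m-a)$. The components of $\mathbf r_a$ are, up to sign, the other $a\times a$ minors of $(p_{l-r})$, and they have smaller weights.

The minor $\tau_a$ is the Schur function of an $a\times(m-a)$ rectangle. We use two standard facts \cite{Mac}. By the hook formula, the coefficient of $\theta_1^{a(m-a)}$ in $\tau_a$ is
\begin{equation}\label{kap}
\kappa_a=\prod_{l=0}^{a-1}\frac{l!}{(m-a+l)!},\qquad\text{so that}\quad\frac{\kappa_{a+1}}{\kappa_a}=\frac{a!}{(m-1-a)!}.
\end{equation}
Secondly, the substitution $\theta_l\mapsto(-1)^{l-1}\theta_l$ transposes the rectangle, so it maps $\tau_a$ to $\tau_{m-a}$. For type III this substitution is complex conjugation. In that case $\tau_a^*=\tau_{m-a}$ and $|\ee^{\theta_0}|=1$.

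For types I and II, $|\ee^{\theta_0}|$ is a constant multiple of $\ee^{\mu_j\xi}$. Hence \eqref{pl} gives
\begin{equation}\label{out}
\begin{split}
\dist(W_j,\langle0,m\rangle)&\le C\ee^{\mu_j\xi}(1+|t|+|\xi|)^{m-1},\\
\dist(W_j,\langle m,0\rangle)&\le C\ee^{-\mu_j\xi}(1+|t|+|\xi|)^{m-1}.
\end{split}
\end{equation}

For type III with $m=2k$, put $\tau=\tau_k$, $\dot\tau=\partial\tau/\partial\theta_1$ and $d=k^2$. There are two $k\times k$ minors of weight $d-1$. Both equal $\dot\tau$, as one sees by differentiating $\tau$ by rows and by columns. Let $\mathbf z=u_{k+1}\wedge\dots\wedge u_{m-1}\wedge\tilde u_{k+1}\wedge\dots\wedge\tilde u_{m-1}$. Up to terms of weight at most $d-2$, the vector $(-1)^{k-1}\ee^{-k\theta_0}\mathbf w$ equals
\begin{equation}\label{pl3}
\begin{split}
\mathbf z\wedge\Big\{&\tau\,u_k\wedge\tilde u_k+\dot\tau\,(u_{k-1}\wedge\tilde u_k+\tilde u_{k-1}\wedge u_k)\\
&+(-1)^{k-1}\big(\ee^{\theta_0}\tau_{k+1}\,u_{k-1}\wedge u_k+\ee^{-\theta_0}\tau_{k-1}\,\tilde u_{k-1}\wedge\tilde u_k\big)\Big\}.
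\end{split}
\end{equation}
Jacobi's identity for the first two rows and last two columns of the determinant $\tau_{k+1}$ gives
\begin{equation}\label{jac}
\tau_{k+1}\tau_{k-1}=\dot\tau^2\qquad\text{whenever }\tau=0 .
\end{equation}

For type IV, $\mathcal V_j$ has the basis $\vp^{-1},\dots,\vp^{-2m}$, and $\langle a\rangle$ denotes the span of its first $a$ elements. In this case we write $\Theta_j/2=\sum\theta_l\vp^l$ and define $p_l$ as before. The space $W_j$ is spanned by $\sum_lp_{2r-l}\vp^{-l}$, $1\le r\le m$. Put $\tau=\det(p_{2r-l})_{l,r=1}^m$, which has weight $d=m(m+1)/2$. Up to terms of weight at most $d-2$, the Pl\"ucker vector is
\begin{equation}\label{pl4}
\vp^{-1}\wedge\dots\wedge\vp^{-(m-1)}\wedge(\tau\vp^{-m}+\dot\tau\vp^{-m-1}).
\end{equation}

The Yablonskii-Vorob'ev polynomials are defined by $\mathcal Y_0=1$, $\mathcal Y_1=y$ and
\[
\mathcal Y_{m+1}\mathcal Y_{m-1}=y\mathcal Y_m^2-4\big(\mathcal Y_m\mathcal Y_m''-(\mathcal Y_m')^2\big).
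\]
We use three published results. For $\theta_1=y$, $\theta_3=-\frac43$ and all other $\theta_l=0$, the type IV determinant $\tau$ is a nonzero multiple of $\mathcal Y_m$, which has degree $d$ \cite{KO}. All zeros of $\mathcal Y_m$ are simple \cite{FOU}. Exactly $\lceil m/2\rceil$ of them are real \cite{Rof}.

\begin{prop}\label{bc}
If every pole of type III has even order, then $\partial_x^r(q-1)=O(1/|x|)$ as $x\to\pm\infty$ for all $r$, locally uniformly in $t$. Otherwise $q$ has no limit at either end.
\end{prop}

\begin{proof}
Let $t$ stay bounded and $x\to\pm\infty$. Components of types I and II converge exponentially by \eqref{out}. By \eqref{pl3} and \eqref{pl4}, components of even type III and of type IV are within $O(1/|x|)$ of $\langle k,k\rangle$ and $\langle m\rangle$. The first assertion now follows from Proposition \ref{lip}.

For type III with $m=2k+1$ we have $\kappa_k=\kappa_{k+1}$. So $W_j$ approaches the space with Pl\"ucker vector $\mathbf e_k+\ee^{\theta_0}\mathbf e_{k+1}$, which is a nonconstant periodic orbit of the $x$-flow. Thus, at either end, $W$ approaches a nonconstant quasiperiodic orbit $\widetilde W(x)$ in $\mathcal M$.

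If $q$ had a limit at that end, then $F(\widetilde W(x))$ would be constant, and equal to $1$ by \eqref{der}. It would follow that $D_{\widetilde W(x)}=\ee^{xX_0}D_{\widetilde W(0)}\ee^{-xX_0}$. By compactness this matrix is bounded on $\mathbb R$ for each $\lambda\in\mathbb C_+$. On the open set where the eigenvalues of $X_0$ are not imaginary, boundedness forces it to be independent of $x$. Then $\widetilde W$ is constant, a contradiction.
\end{proof}

\subsection{Real Zeros of the Polynomials for Embedded Poles}

Let $\mathcal H_k(y)$ be the determinant $\tau_k$ for $m=2k$, $\theta_1=y$, $\theta_2=\ii$ and $\theta_l=0$ $(l\geq3)$. It has degree $k^2$. By the transposition rule it is real, and it is unchanged if $\theta_2=-\ii$. Up to a rotation and a scaling it is the generalized Hermite polynomial $H_{k,k}$ of \cite{NY}. We need the analogue of the real-zero count assumed in \cite{ZHFP}. Simplicity of the zeros is known, but we include a proof.

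\begin{prop}\label{her}
All zeros of $\mathcal H_k$ are simple, and exactly $k$ of them are real.
\end{prop}

\begin{proof}
Put $f=\ee^{y\epsilon+\ii\epsilon^2}$. If $\tau_a=0$, there are nonzero polynomials $A,B$ with $\deg A<a$, $\deg B<m-a$ and $Af-B=O(\epsilon^m)$. Then
\[
AB_\epsilon-A_\epsilon B-(y+2\ii\epsilon)AB=O(\epsilon^{m-1}).
\]
The left side has degree exactly $\deg A+\deg B+1$. This forces $\deg A=a-1$ and $\deg B=m-a-1$. Suppose that also $\tau_{a+1}=0$, with a pair $\tilde A,\tilde B$. Then $\tilde AB-A\tilde B$ is $O(\epsilon^m)$ and has degree exactly $m-1$, which is impossible. So consecutive minors have no common zero, and \eqref{jac} shows that the zeros of $\mathcal H_k$ are simple.

For real $y$, define a Hermitian matrix $K(y)=(K_{ab})_{a,b=0}^{k-1}$ by
\[
\frac{f(\ii s)/f(\ii s')-1}{\ii(s-s')}=\sum_{a,b\ge0}K_{ab}\,s^a(s')^b .
\]
The left side equals $f(\ii s')^{-1}\sum p_{a+b+1}(\ii s)^a(\ii s')^b$, so $\det K=\pm\mathcal H_k$. Its $y$-derivative is $f(\ii s)f(\ii s')^*$ for real $s,s'$. Hence $K_y=\mathbf p\mathbf p^\dagger$, where $\mathbf p=(\ii^ap_a(y))_{a<k}$.

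The polynomials $p_a(y)$ are linearly independent. So $K=K(0)+\int_0^y\mathbf p\mathbf p^\dagger$ is negative definite for large negative $y$ and positive definite for large positive $y$. Each of its $k$ ordered eigenvalues is continuous and nondecreasing, and it vanishes exactly once because $\det K$ has isolated zeros. No two eigenvalues vanish together, since these zeros are simple.
\end{proof}

\subsection{Splitting of a Single Pole}

Assume from now on that all orders of type III are even, and let $|t|$ be large. To the pole $j$ we attach \emph{waves} $\alpha=(j,a)$. Each wave has a center $x_\alpha$, a phase $\Theta_\alpha$ and a model space $W_\alpha\subset\mathcal V_j$, with end states $W_\alpha^\pm$. In the formulas for $W_\alpha$, principal parts are understood.

$\bullet$ For types I and II, let $0\le a<m$ and put
\begin{equation}\label{w12}
\begin{gathered}
x_\alpha=v_jt+\frac{2a+1-m}{\mu_j}\log|t|,\qquad
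\ee^{\Theta_\alpha}=\frac{(-1)^aa!}{(m-1-a)!}(\gamma_jt)^{m-1-2a}\ee^{\Theta_j(\vp_j)},\\
W_\alpha=\langle a,m-1-a\rangle+\mathbb C\big((-\sin2\vp_j)^{2a+1-m}\ee^{\Theta_\alpha}\epsilon^{-a-1},\ \epsilon^{a-m}\big).
\end{gathered}
\end{equation}
The end states are $W_\alpha^-=\langle a,m-a\rangle$ and $W_\alpha^+=\langle a+1,m-a-1\rangle$. Set $\varepsilon_j=|t|^{-1}\log|t|$.

$\bullet$ For type III, let $y_a$ run through the $k$ real zeros of $\mathcal H_k$ and put
\begin{equation}\label{w3}
\begin{gathered}
x_\alpha=v_jt+\frac{y_a}{2c_j}(\gamma_j|t|)^{1/2},\qquad
\ee^{\Theta_\alpha}=\rho_\alpha\ee^{2c_j(x-\hat x_\alpha)\epsilon},\qquad
\rho_\alpha=(-1)^{k-1}\ee^{\Theta_j(\vp_j)}\frac{\tau_{k+1}(\hat x_\alpha,t)}{\dot\tau(\hat x_\alpha,t)},\\
W_\alpha=\langle k-1,k-1\rangle+\operatorname{span}\{\epsilon^{-l}(\ee^{\Theta_\alpha},1):l=k,k+1\}.
\end{gathered}
\end{equation}
Here $\hat x_\alpha$ is the zero of the polynomial $x\mapsto\tau$ nearest to $x_\alpha$. We show below that it is real, that $\hat x_\alpha=x_\alpha+O(1)$, and that $|\rho_\alpha|=1$. Set $W_\alpha^\pm=\langle k,k\rangle$ and $\varepsilon_j=|t|^{-1/2}$.

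$\bullet$ For type IV, let $y_a$ run through the real zeros of $\mathcal Y_m$. With the real cube root, put
\begin{equation}\label{w4}
\begin{gathered}
x_\alpha=-\tfrac{15}2t+y_a\big(\tfrac{15}2t\big)^{1/3},\qquad \Theta_\alpha=\big(2(x-x_\alpha)+\chi_j'(0)\big)\vp,\\
W_\alpha=\langle m-1\rangle+\mathbb C\,\vp^{-m-1}\ee^{\Theta_\alpha/2}.
\end{gathered}
\end{equation}
Set $W_\alpha^\pm=\langle m\rangle$ and $\varepsilon_j=|t|^{-1/3}$.

At fixed $t$, each $W_\alpha$ is an orbit of the $x$-flow. Let $\omega_\alpha=\ee^{-\mu_j|x-x_\alpha|}$ for types I and II, and $\omega_\alpha=(1+|x-x_\alpha|)^{-1}$ for types III and IV.

\begin{prop}\label{loc}
Let $\pm$ be the sign of $x-x_\alpha$. Then $\dist(W_\alpha,W_\alpha^\pm)\le C\omega_\alpha$ for all $x$. If $x_\alpha$ is a center of the pole $j$ nearest to $x$, then
\begin{equation}\label{le}
\dist(W_j,W_\alpha)\le C\varepsilon_j,\qquad \dist(W_j,W_\alpha^\pm)\le\frac{C}{1+|x-x_\alpha|}.
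\end{equation}
\end{prop}

\begin{proof}
\emph{Types I and II.} Put $s_a=\kappa_a(t\Omega_j'(\vp_j))^{a(m-a)}\ee^{a\theta_0}$. By Proposition \ref{nd},
\begin{equation}\label{sa}
|s_{a+1}/s_a|\asymp\ee^{\mu_j(x-x_{(j,a)})}.
\end{equation}
The vector $s_a\mathbf e_a+s_{a+1}\mathbf e_{a+1}$ represents the span of $\langle a,m-1-a\rangle$ and $\tilde u_a+(-1)^a(s_{a+1}/s_a)u_{m-a-1}$. By \eqref{kap} this span is $W_\alpha$. The first assertion follows from \eqref{sa}.

Suppose that $\mu_j|\xi|\le(m+1)\log|t|$. Then $\theta_1=t\Omega_j'(\vp_j)+O(\log|t|)$, and every $\theta_l$ is $O(|t|)$. So \eqref{pl} becomes
\[
\mathbf w=\sum_bs_b\big(\mathbf e_b+O(\varepsilon_j)\big).
\]
Every center of this pole other than $x_\alpha$ is at distance at least $\mu_j^{-1}\log|t|$ from $x$. By \eqref{sa}, $|s_b|\le C|t|^{-1}(|s_a|+|s_{a+1}|)$ for $b\ne a,a+1$. This proves the first bound in \eqref{le}. The second follows because $|x-x_\alpha|=O(\log|t|)$.

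If $\mu_j|\xi|>(m+1)\log|t|$, then $\alpha$ is an outermost wave and $\mu_j|x-x_\alpha|\ge2\log|t|$. In this range \eqref{out} gives $\dist(W_j,W_\alpha^\pm)\le C\ee^{-\mu_j|x-x_\alpha|/2}$, which implies both bounds.

\emph{Types III and IV.} For type III put $L=(\gamma_j|t|)^{1/2}$ and $y=2c_j\xi/L$. For type IV put $L=(15t/2)^{1/3}$ and $y=\theta_1/L=(\xi+\chi_j'(0)/2)/L$. Let $\varrho=|L|+|\xi|$. Proposition \ref{nd} gives
\[
\begin{array}{llll}
\text{III:}&\theta_1=Ly+O(1),&\theta_2=-\ii L^2\operatorname{sgn}t+O(\varrho),&\theta_l=O(\varrho^2)\quad(l\ge3),\\[2pt]
\text{IV:}&\theta_1=Ly,&\theta_3=-\frac43L^3+O(\varrho),&\theta_l=O(\varrho^3)\quad(l\ge5),
\end{array}
\]
and the even coefficients vanish for type IV. Thus a polynomial of weight $e$ is $O(\varrho^e)$, and each $x$-derivative lowers its weight by at least one.

As a polynomial in $y$, $L^{-d}\tau$ differs from $\mathcal H_k$ by $O(L^{-1})$ in each coefficient for type III. For type IV it differs from a fixed multiple of $\mathcal Y_m$ by $O(L^{-2})$. The limits have degree $d$ and simple zeros, and $\tau$ is real. Therefore the real zeros $\hat x_\alpha$ of $\tau$ correspond one to one to the $y_a$, with
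\[
\hat x_\alpha=x_\alpha+O(1)\quad\text{(III)},\qquad \hat x_\alpha=x_\alpha-\tfrac12\chi_j'(0)+O(L^{-1})\quad\text{(IV)}.
\]
For type III, Eq.~\eqref{jac} and $\tau_{k-1}=\tau_{k+1}^*$ give $|\rho_\alpha|=1$.

Put $s=x-\hat x_\alpha$. When $x_\alpha$ is a nearest center, all other complex zeros of $\tau$ are at distance comparable to $\varrho$ from $x$. Hence
\begin{equation}\label{tau}
|\tau|\asymp|s|\varrho^{d-1},\qquad |\dot\tau(\hat x_\alpha)|\asymp|L|^{d-1}.
\end{equation}
By \eqref{pl3} or \eqref{pl4}, $W_j$ has a Pl\"ucker vector $\mathbf w=\tau\mathbf e+\mathbf n+O(\varrho^{d-2})$. Here $\mathbf e$ represents $W_\alpha^\pm$, and $\mathbf n\perp\mathbf e$ consists of the terms of weight $d-1$. So \eqref{tau} gives the second bound in \eqref{le}.

Let $\hat{\mathbf n}$ be $\mathbf n/\dot\tau$ with all minors evaluated at $\hat x_\alpha$, while the unimodular factors $\ee^{\pm\theta_0}$ are kept at $x$. Then $|\hat{\mathbf n}|\asymp1$. Put $\mathbf w_\alpha=(\partial_x\theta_1)s\,\mathbf e+\hat{\mathbf n}$. For $|s|\le|L|$, Taylor's formula gives
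\[
\frac{\mathbf w}{\dot\tau(\hat x_\alpha)}=\mathbf w_\alpha+O\Big(\frac{1+s^2}{|L|}\Big)\mathbf e+O\Big(\frac{1+|s|}{|L|}\Big).
\]
The parallelogram spanned by this vector and $\mathbf w_\alpha$ has area $O((1+s^2)/|L|)$. By \eqref{tau}, both vectors have length comparable to $1+|s|$. So the sine of the angle between them is $O(1/|L|)$. The same bound holds for $|s|>|L|$, since both lines are then within $C/|s|$ of the line through $\mathbf e$.

It remains to identify $\mathbf w_\alpha$. For type III, Eq.~\eqref{jac} yields the factorization
\[
\mathbf w_\alpha=\rho_\alpha^{-1}\,\mathbf z\wedge\big(\tilde u_{k-1}+\rho_\alpha u_{k-1}+2c_js\rho_\alpha u_k\big)\wedge(\tilde u_k+\rho_\alpha u_k),
\]
which represents $W_\alpha$. For type IV, $\mathbf w_\alpha$ represents $\langle m-1\rangle+\mathbb C\vp^{-m-1}(1+s\vp)$, which is $W_\alpha$ after a change of $s$ by $O(L^{-1})$. This proves the first bound in \eqref{le}. The first assertion of the proposition follows from the form of $\mathbf w_\alpha$.
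\end{proof}

\subsection{Soliton Resolution}

Fix the sign of $t$. Two centers either coincide identically or differ by at least a constant times $\log|t|$. A \emph{cluster} $K$ is a maximal set of waves with a common center $x_K$. It contains at most one wave of each pole. If the velocities are distinct, every cluster is a single wave.

Define integers $n_i(K)$ as follows. For types I and II, $n_i(K)$ is the number of waves of the pole $i$ to the left of $x_K$ minus the number to its right. Mirror poles get the same value. For type III, $n_i(K)=0$. For type IV, $n_i(K)=m_i-1$ if $K$ contains a wave of that pole, and $n_i(K)=m_i$ otherwise. For $\alpha=(j,a)\in K$ put
\begin{equation}\label{shift}
\ee^{\widehat\Theta_\alpha}=\ee^{\Theta_\alpha}\prod_{i\ne j}\Big(\frac{\sin(\vp_i-\vp)}{\sin(\vp_i+\vp)}\Big)^{n_i(K)},
\end{equation}
where the product includes the mirror poles.

Let $q_K$ be the function \eqref{F} for the poles occurring in $K$ and their mirrors, with the phases $\widehat\Theta_\alpha$ in \eqref{phi}. Each pole is given order one, except that a pole of type III is given order two. At each time, $q_K$ is the profile of one of the four elementary waves if $K$ is a single wave, and of a bound state of such waves otherwise.

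\begin{thm}\label{main}
Let $q$ be any reflectionless solution of Eq.~\eqref{eq} with $q\to1$ as $x\to-\infty$. Put
\[
\mathcal R=q-1-\sum_K(q_K-1).
\]
Then, for every $r\ge0$, as $t\to\pm\infty$,
\[
\|\partial_x^r\mathcal R\|_{L^\infty(\mathbb R)}\le C_r\,\varepsilon(t),\qquad \|\partial_x^r\mathcal R\|_{L^2(\mathbb R)}\le C_r\,\varepsilon(t)^{1/2}.
\]
One may always take $\varepsilon=1/\log|t|$. If the velocities $v_j$ with $\im\vp_j\ge0$ are distinct, one may take $\varepsilon=\max_j\varepsilon_j$. In that case the uniform error is $O(|t|^{-1}\log|t|)$ when only types I and II occur, and it is $O(|t|^{-1/3})$ for any combination of types.
\end{thm}

\begin{proof}
By Theorem \ref{class} and Proposition \ref{bc}, $q$ is given by discrete data whose orders of type III are even. For a cluster $K$, define $W^K\in\mathcal M$ as follows. If $K$ contains a wave $\alpha$ of the pole $j$, let $W^K_j=W_\alpha$. Otherwise let $W^K_j$ be $\langle k,k\rangle$ for type III and $\langle m\rangle$ for type IV. For types I and II let it be $\langle a,m-a\rangle$, where $a$ waves of the pole lie to the left of $x_K$. Mirror components are defined by symmetry.

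We first show that $F(W^K)=q_K$. Let $W^0\subset W^K$ consist of the components of the poles absent from $K$, together with the first summands of the spaces $W_\alpha$, $\alpha\in K$, and their mirrors. This space is stationary. By Proposition \ref{stat}, removing it leaves poles of the orders prescribed for $q_K$ and multiplies $h(\vp)/h(-\vp)$ by the product \eqref{ratio}. At the pole $j$, the factors coming from $i\ne j$ are those in \eqref{shift}.

The factor coming from the pole $j$ itself is as follows. For types I and II it is $\mathcal T_{\vp_j}^{2a+1-m}\sim(-\epsilon/\sin2\vp_j)^{2a+1-m}$. This cancels the powers of $\epsilon$ and of $-\sin2\vp_j$ in the ratio of the two entries in \eqref{w12}. For type III it is $1$. For type IV the zero $\vp^{m-1}$ of $f$ turns $\vp^{-m-1}$ into $\vp^{-2}$ and leaves the phase unchanged. Thus $F(W^K)=q_K$.

Since $W^K$ is an orbit of the $x$-flow, Propositions \ref{lip} and \ref{loc} give
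\begin{equation}\label{tail}
|\partial_x^r(q_K-1)|\le C\sum_{\beta\in K}\omega_\beta\qquad(x\in\mathbb R).
\end{equation}

Now fix $x$, and let $K$ be a cluster nearest to it. If $K$ contains a wave of the pole $j$, then $\dist(W_j,W_j^K)\le C\varepsilon_j$ by \eqref{le}. If not, let $\beta$ be a wave of that pole nearest to $x$. No center lies between $x$ and $x_K$, so $W_j^K=W_\beta^\pm$, where $\pm$ is the sign of $x-x_\beta$. Hence $\dist(W_j,W_j^K)\le C(\varepsilon_j+\omega_\beta)$. We apply Proposition \ref{lip} to $q-q_K$ and \eqref{tail} to the other clusters, and obtain
\[
|\partial_x^r\mathcal R(x,t)|\le C\max_j\varepsilon_j+C\sum_{\beta\notin K}\omega_\beta .
\]

For $\beta\notin K$ we have $|x-x_\beta|\ge\frac12|x_K-x_\beta|$, so $\omega_\beta=O(1/\log|t|)$. Suppose that the velocities are distinct and that $K$ belongs to the pole $j$. Then waves of other poles are at distance at least a constant times $|t|$ from $x$. Other waves of the pole $j$ are at distance at least $\mu_j^{-1}\log|t|$ for types I and II, and at least a constant times $\varepsilon_j^{-1}$ for types III and IV. In every case $\omega_\beta\le C\varepsilon_j$. This proves the uniform estimates.

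Finally, the second bound in \eqref{le}, Proposition \ref{lip} and \eqref{tail} give $|\partial_x^r\mathcal R|\le C\sum_\beta(1+|x-x_\beta|)^{-1}$. The $L^2$ estimate follows from $\int_{\mathbb R}\min(\varepsilon,|s|^{-1})^2ds=4\varepsilon$.
\end{proof}

A wave of type II is called bright if $\ee^{\widehat\Theta_\alpha(\vp_j)}$ is positive, and dark if it is negative. In \eqref{shift}, mirror pairs contribute positive factors. The other poles of types II and IV have different velocities, so they contribute with exponents $\pm m_i$. The sign is therefore $(-1)^a(\operatorname{sgn}t)^{m-1}$ times a sign independent of $a$ and $t$. Hence \emph{bright and dark solitons alternate}. Their order is reversed between $t\to-\infty$ and $t\to+\infty$ when $m$ is even, and it is preserved when $m$ is odd.

We give four examples with a single pole.

$\bullet$ For type II with $m=2$ and $\vp_1=\pi/4$, we get $v_1=-\frac72$ and $\gamma_1=6$. The two solitons have $\ee^{\Theta_\alpha}=6t\,\ee^{\Theta_1}$ and $-\ee^{\Theta_1}/6t$. These scales agree with the denominator of the dark-bright solution displayed in \cite{PC}.

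$\bullet$ For type II with $m=3$, the values of $\ee^{\Theta_\alpha}$ are $\frac12(\gamma_1t)^2\ee^{\Theta_1}$, $-\ee^{\Theta_1}$ and $2(\gamma_1t)^{-2}\ee^{\Theta_1}$. The pattern is bright-dark-bright if $\ee^{\chi_1(\vp_1)}>0$, and dark-bright-dark otherwise.

$\bullet$ For type III with $m=4$, we have $\mathcal H_2=(y^4-12)/12$. There are two algebraic breathers, at $x=v_1t\pm12^{1/4}(\gamma_1|t|)^{1/2}/2c_1+O(1)$.

$\bullet$ For type IV with $m=2$, we have $\mathcal Y_2=y^3+4$. A single algebraic soliton remains, at $x=-\frac{15}2t-(30t)^{1/3}-\frac12\chi_1'(0)$.

\subsection{The Exact Theta Condition}

\begin{thm}\label{theta}
For the solutions in Theorem \ref{main}, the improper integral $\nu=\frac12\int_{\mathbb R}(|q|^2-1)dx$ is independent of $t$, and
\[
\nu=2\pi\mathcal N-2\sum_{j=1}^Nm_j\re\vp_j,
\]
where $\mathcal N$ is the number of waves that are not dark solitons.
\end{thm}

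\begin{proof}
By \eqref{der}, $\nu$ is the increment of $\arg g$ along the path $x\mapsto W(x,t)$. The endpoints of this path do not depend on $t$, and they are approached locally uniformly in $t$. So $\nu$ is constant.

For large $t$, the path is uniformly close to $W^K$ on the interval where $K$ is the nearest cluster, and the ends of this interval recede from $x_K$. Hence $\nu$ is, up to $o(1)$, the sum of the increments along the paths $W^K$.

Give each wave of $K$ its own variable $x\in[-\infty,\infty]$. Then $g$ is continuous on the resulting cube, and $W^K$ is its diagonal. We may therefore compute the increment along a chain of edges. On an edge only one wave moves, and by Proposition \ref{stat}, $g$ is a constant multiple of the function $g$ of an elementary wave. A wave of type II keeps its sign there, since the other members of its cluster have type I. Adding the four values of $\nu$ listed after Theorem \ref{sol} gives the formula.
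\end{proof}

When only types I and II occur, put $z_j=\ii\ee^{-\ii\vp_j}$. The formula becomes
\[
\nu=4\sum_{|z_j|>1}m_j\arg z_j+2\sum_{|z_j|=1}m_j\arg z_j+\pi\,(\#\text{bright}-\#\text{dark}).
\]
Thus the undetermined integer in the reflectionless theta conditions of \cite{PC} is the excess of bright solitons over dark ones. It is zero for double poles, and each triple pole on the circle contributes $\pm1$.

\begin{rem}
All the results hold for the DNLS equation $q_t=\ii q_{xx}+(|q|^2q)_x$, with $w=1-2\lambda^2=c+2$. Only two computations change. In Theorem \ref{sol}, the relation $\det T=4\lambda^8+O(\lambda^4)$ and the zero-curvature equation give $T_{12}=-2q\lambda^3+(\ii q_x+|q|^2q)\lambda$. In Proposition \ref{nd} one has $V=1/c-2c-2$, which is never real for nonreal $c$. Moreover $\gamma_j=2\sin^32\vp_j$ for type II, and $\gamma_j=2c_j^{-1}(c_j^2-1)^{1/2}(2c_j^2+1)$ for type III. For type IV, $\Omega_j=-4\vp^3+O(\vp^5)$, so the centers are $-3t+y_a(3t/2)^{1/3}$.
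\end{rem}

\section{Conclusions and Discussions}\label{S4}

Every reflectionless solution of the TOFKN on a constant background is given by formula \eqref{F}. It satisfies the NZBCs exactly when its embedded poles have even order. In that case it resolves into elementary waves, or bound states of them, whose centers and phases are given by \eqref{w12}--\eqref{w4} and \eqref{shift}. The double- and triple-pole NZBC solutions of \cite{PC} are special cases, and for them we obtain an explicit gauge factor, global regularity, complete asymptotic states and the exact theta condition.

We have not treated nonzero reflection, and we do not claim that the error rates are optimal. For higher KN flows, the same method would require an analogue of Proposition \ref{nd}. Our proof of that proposition for breathers uses the particular dispersion relation, and we leave the general case open.

\end{document}
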